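\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Lap}{\mathrm{Lap}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Window}{\textsc{WindowCPD}}
\newcommand{\Online}{\textsc{OnlineCPD}}
\newcommand{\Offline}{\textsc{OfflineCPD}}
\newcommand{\AboveThresh}{\textsc{AboveThresh}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{Instance-Optimal Private Change-Point Detection\\ with Unknown Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
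The change-point detection problem asks when the distribution of a data stream changes. Existing differentially private algorithms reach the best possible accuracy only if they are told the distributions before and after the change. We show that this knowledge is unnecessary. We give $\eps$-differentially private, polynomial-time algorithms for real-valued data that are told nothing about the distributions or about the number or spacing of the changes. For every pair of distributions, the offline algorithm locates a change as accurately as any private algorithm that knows the pair, up to a universal constant, provided the changes satisfy an explicit spacing condition. That condition and the delay of the online algorithm also match lower bounds for known distributions, apart from an additive term that does not grow with the stream. The results extend to general data through classes of finite VC dimension. The dimension multiplies only the non-private sample complexity, and we prove that this cost is necessary up to a logarithm.
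\end{abstract}

\section{Introduction}

A \emph{change-point} is a time at which the distribution generating a stream of data switches from some $P$ to some $Q$. Analysts look for such times in hospital admissions, transactions and household sensor readings, where every record describes a person. They seldom know $P$, they almost never know $Q$, and they cannot say in advance how many changes there will be.

\emph{Differential privacy} limits what the analyst's announcements reveal about any one record. The best private change-point algorithms sum a clipped log-likelihood ratio of $Q$ to $P$ and add noise, so they need both distributions. The obvious repair is to learn a good statistic privately and then use it. This meets a known barrier: over an infinite ordered domain, no private algorithm can learn even a threshold that separates two classes \cite{BNSV15}.

We ask what knowledge of $P$ and $Q$ is worth to a private analyst. Once the changes are far enough apart, in a sense that we quantify, it is worth only a universal constant factor.

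\subsection{Related work}

Cummings, Krehbiel, Mei, Tuo and Zhang \cite{CKM18} introduced private change-point detection. They privatized the likelihood-ratio statistic of Page \cite{Pag54} for known distributions, and obtained pure privacy when the log-likelihood ratio is bounded. The journal version \cite{ZKT21} also treats multiple changes. Canonne, Kamath, McMillan, Smith and Ullman \cite{CKMSU19} determined the private sample complexity of testing $P$ against $Q$, using clipped likelihood ratios in the tradition of Huber \cite{Hub65}. They deduced the optimal offline error for every known pair, through a reduction that takes a private test as input. Xie and Zhang \cite{XZ25} analyzed a private CUSUM rule, and Jacobsen et al.\ \cite{JGB26} found the optimal growth rate of private e-values, both for known distributions. The local model of privacy has different rates \cite{BY21,YCSG26}.

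The closest work on unknown distributions is by Cummings, Krehbiel, Lut and Zhang \cite{CKLZ20}, who privatize the Mann--Whitney statistic for a single change. They need $a=\Pr_{x\sim P,y\sim Q}[x>y]$ to differ from $1/2$, which excludes a change in the variance of a Gaussian, and their error bound is at least of order $(a-1/2)^{-2}$. Without privacy, Padilla, Yu, Wang and Rinaldo \cite{PYWR21} locate multiple changes within $O(\kappa^{-2}\log n)$, where $\kappa$ is the Kolmogorov--Smirnov distance. Both bounds can be far from the rate for known distributions (Example~\ref{ex.rates}). Classifiers \cite{LBK23} and exchangeability \cite{HR26} have also been used for non-private localization.

We borrow several ideas. Complexity is measured by an offset Rademacher process \cite{LRS15}. Bounded transforms of likelihood ratios serve a similar purpose in $\rho$-estimation \cite{BBS17}. Rescaling each candidate by its own sensitivity is in the spirit of \cite{RS16}. Separating detection from local refinement is standard; see \cite{VFLR23}. Our lower bounds use the coupling method of \cite{ASZ18,CKMSU19} and the perturbed distributions of \cite{Pan08}.

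\subsection{Our results}

Throughout, $0<\eps\le1$. For distributions with densities $p$ and $q$, define
\begin{equation}\label{eq.I}
I=I_\eps(P,Q)=\int\min\left\{\frac{(p-q)^2}{p+q},\ \eps\,|p-q|\right\}.
\end{equation}
Up to constants, $1/I$ is the private sample complexity of testing $P$ against $Q$, which \cite{CKMSU19} expressed in another form. At $\eps=1$, $I$ is of the order of the squared Hellinger distance, which governs the non-private problem. For real data we also use an integer $s=s_\eps(P,Q)$. It is finite for every $P\ne Q$, and it is at most the number of monotone pieces of $q/p$. For example, $s=1$ for a shift in a Gaussian mean and $s\le2$ for any two Gaussians. The algorithms know neither $I$ nor $s$, and both may differ from one change to the next.

\paragraph{Private offline change-point detection.} Suppose each change in a stream of length $n$ is separated from its neighbors by at least a universal constant times
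\begin{equation}\label{eq.spacing}
\frac{s\log(4s/I)+\log(n/\beta)}{I}.
\end{equation}
Then \Offline\ finds the number of changes and locates any given change within $O(\log(1/\beta)/I)$, except with probability $O(\beta)$ (Theorem~\ref{thm.main}). The error does not depend on $n$, on $s$, or on the number of changes.

\paragraph{Private online change-point detection.} \Online\ monitors an unbounded stream with total privacy loss $\eps$, however many alarms it raises. With probability $1-\beta$ it never raises a false alarm. Under the corresponding spacing condition, it detects a change at time $k$ with delay of order \eqref{eq.spacing}, with $k$ in place of $n$ (Theorems~\ref{thm.onlineacc} and~\ref{thm.main}).

\paragraph{Optimality for every pair.} A private algorithm that is told $P$ and $Q$ still has error $\Omega(\log(1/\beta)/I)$. If $nI$ is large, it also needs spacing $\Omega(\log(nI)/I)$, and delay $\Omega(\log(nI/\beta)/I)$ for some change near time $n$ (Theorem~\ref{thm.oracle}). So our error is optimal up to a universal constant. The same holds for our delay, and for our spacing condition at constant $\beta$, as soon as $n\ge(4s/I)^{2s}$.

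\paragraph{The cost of not knowing the distributions.} The general form of our results applies to any data space, and lets the algorithm compete with every test statistic in a class. Suppose some statistic in a class of complexity $d$ distinguishes $P$ from $Q$ with $m_1$ samples without privacy and $m_\eps$ samples with privacy. Then error $O(m_\eps)$ is attained at spacing $d\,m_1+m_\eps$, up to logarithms (Theorem~\ref{thm.offlineacc}). The product $d\,m_\eps$ does not appear, and the term $d\,m_1$ cannot be removed (Theorem~\ref{thm.ignorance}).

\medskip
Two ideas drive the proofs. First, the fitted statistic is never released. It is maximized out inside a score of low sensitivity, which avoids the barrier of \cite{BNSV15}. Second, we give the wrong label to two blocks of data on purpose. The points that an incorrect candidate mislabels are then exchangeable with these \emph{decoys}, so the fitted statistic cannot single them out. This is why the error carries no complexity term. Our constants are explicit but large, and we make no claim about practical performance.

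\section{Preliminaries}

Section~\ref{s.cp} gives the model, Section~\ref{s.dp} the privacy tools, and Section~\ref{s.conc} the probability bounds that we quote.

\subsection{Change-point background}\label{s.cp}

The data $X=(x_1,x_2,\dots)$ are independent. There are change-points $1=k_0<k_1<k_2<\cdots$ and distributions $P_0,P_1,\dots$ with $P_j\ne P_{j-1}$, such that $x_i\sim P_j$ for $k_j\le i<k_{j+1}$. If there are $K$ changes, we put $k_{K+1}=n+1$ for a stream of length $n$ and $k_{K+1}=\infty$ for an unbounded stream. The \emph{spacing} of change $j\ge1$ is
\[
L_j=\min\{k_j-k_{j-1},\ k_{j+1}-k_j\}.
\]
Intervals of indices contain only integers, logarithms are natural unless a base is shown, and $0<\beta<1$.

Fix $P\ne Q$. Let $\nu=P+Q$, let $p,q$ be the densities with respect to $\nu$, and let $r=q-p\in[-1,1]$. Then $p=(1-r)/2$, and \eqref{eq.I} reads $I=\int\min\{r^2,\eps|r|\}\,d\nu\le2$.

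\begin{definition}[Witness]
For a bounded function $g$ with supremum norm $\norm g$, put $a(g)=\E_Qg-\E_Pg=\int gr\,d\nu$ and $v(g)=\int g^2\,d\nu$. We call $g$ a \emph{witness} for $(P,Q)$ if $a(g)>0$, and then define
\[
m_\eps(g)=\frac{v(g)}{a(g)^2}+\frac{\norm g}{\eps\,a(g)} .
\]
\end{definition}

This is the usual sample-size bound for the test that adds Laplace noise to $\sum_ig(x_i)$. It is invariant under positive scaling of $g$, and $m_\eps(g)\ge m_1(g)\ge1/2$.

\begin{lemma}\label{lem.witness}
Every witness has $m_\eps(g)\ge1/(3I)$. If a witness has $gr\ge0$ and $|g|\le\min\{|r|,\eps\}$, then $m_\eps(g)\le2/a(g)$. In particular $g^*=\max\{-\eps,\min\{r,\eps\}\}$ has $a(g^*)=I$ and $m_\eps(g^*)\le2/I$.
\end{lemma}

\begin{proof}
Splitting $\int gr\,d\nu$ according to whether $|r|\le\eps$ gives $a(g)\le\sqrt{v(g)I}+\norm gI/\eps$. Hence $1\le\sqrt{m_\eps I}+m_\eps I$, which proves the first claim. For the second, $g^2\le gr$ gives $v(g)\le a(g)$, and $\norm g\le\eps$.
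\end{proof}

\subsection{Differential privacy background}\label{s.dp}

\begin{definition}[\cite{DMNS06}]
An algorithm $\M$ is \emph{$\eps$-differentially private} if $\Pr[\M(X)\in E]\le e^\eps\Pr[\M(X')\in E]$ for all events $E$ and all inputs $X,X'$ that differ in one entry. For an online algorithm we require this of every finite prefix of the output.
\end{definition}

Privacy must hold for arbitrary inputs, whether or not they follow the model. If two inputs differ in $d$ entries, the factor becomes $e^{\eps d}$. A query has \emph{sensitivity} $\Delta$ if changing one entry moves it by at most $\Delta$. We write $\Lap(b)$ for a variable with density $e^{-|z|/b}/(2b)$. We use two standard mechanisms.

\begin{lemma}[Exponential mechanism \cite{MT07}]\label{lem.em}
Given finitely many queries $f_k$ of sensitivity $\Delta$, outputting $k$ with probability proportional to $\exp(\eps f_k(X)/(2\Delta))$ is $\eps$-differentially private.
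\end{lemma}

\begin{lemma}[\AboveThresh\ \cite{DNR09,DR14}]\label{lem.at}
Given queries $f_1,f_2,\dots$ of sensitivity $\Delta$, draw $\rho\sim\Lap(2\Delta/\eps)$ and $Z_t\sim\Lap(4\Delta/\eps)$ independently. Reporting whether $f_t(X)+Z_t>\rho$ for $t=1,2,\dots$, and halting at the first positive answer, is $\eps$-differentially private.
\end{lemma}

\subsection{Concentration inequalities}\label{s.conc}

Let $\sigma_1,\sigma_2,\dots$ be independent uniform signs. We use $e^y\le1+y+y^2$ for $|y|\le1$, and the following facts.

\begin{lemma}[\cite{Hoe63}]\label{lem.hoef}
(a) For $t>0$, $\Pr[\max_{j\le\ell}\sum_{i\le j}\sigma_i\ge t]\le\exp(-t^2/(2\ell))$.

(b) If $Y_1,\dots,Y_\ell$ are drawn without replacement from a finite list of numbers, then $\E\exp(\sum_iY_i)\le(\E e^{Y_1})^\ell$.
\end{lemma}

Also, if $Z=\sum_i\sigma_iw_i$ with $\sum_iw_i^2=1$ and $Y$ is an independent standard Gaussian, then
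\begin{equation}\label{eq.subg}
\E e^{Z^2/8}=\E e^{ZY/2}\le\E e^{Y^2/8}<2 .
\end{equation}

\section{Offline private change-point detection}\label{s.offline}

This section builds the score that all our algorithms use, and then locates a single change that is known to lie in the middle fifth of the data. Section~\ref{s.multi} removes that restriction and allows any number of changes. Table~\ref{tab} summarizes the final offline guarantees.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lcc}\hline
Setting & Spacing $L$ & Error\\ \hline
Real data, any $P\neq Q$ & $\big(s\log\frac{4s}I+\log\frac n\beta\big)/I$ & $\log(1/\beta)/I$\\
Level sets of $q/p$ in a class of VC dimension $d$ & $\big(d\log\frac4I\log n+\log\frac n\beta\big)/I$ & $\log(1/\beta)/I$\\
Any witness $g$ in an admissible family & $D_L(g)\,m_1(g)+m_\eps(g)\log\frac n\beta$ & $m_\eps(g)\log(1/\beta)$\\ \hline
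Lower bound when $P,Q$ are known & $\log(n/L)/I$ & $\log(1/\beta)/I$\\ \hline
\end{tabular}
\caption{\small Offline guarantees up to universal constants. The penalty $D_L$ is introduced in Definition~\ref{def.adm}.}\label{tab}
\end{table}

\subsection{Families of witnesses}

\begin{definition}[Admissible family]\label{def.adm}
Let $\G$ be a nonempty set of bounded measurable functions that is closed under positive scaling. Let $D_N(g)\ge0$ be nondecreasing in $N$ and invariant under positive scaling of $g$. The family is \emph{admissible} if for all $N\ge1$ and all points $z_1,\dots,z_N$,
\begin{equation}\label{eq.adm}
\E_\sigma\sup_{g\in\G}\exp\Big(\sum_i\sigma_ig(z_i)-2\sum_ig(z_i)^2-D_N(g)\Big)\le1 .
\end{equation}
\end{definition}

We assume that the suprema over $\G$ taken below are measurable functions of the data. This is automatic for our main family, where they depend only on how the data are ordered.

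For $g:\R\to\R$, let $s(g)$ be the least number of intervals, single points allowed, in a partition of $\R$ such that $g$ is monotone on each interval.

\begin{lemma}[Real data]\label{lem.mono}
The bounded functions with $s(g)<\infty$ form an admissible family with $D_N(g)=5s(g)\log(3N)$.
\end{lemma}

\begin{proof}
Sort the points and put $w_i=g(z_i)$. The sequence $w$ splits into at most $2s(g)$ consecutive blocks, on each of which $w$ has constant sign and $|w|$ is monotone. So each block has one of four types.

Consider a block $w_1\ge\dots\ge w_\ell\ge0$; the other types are symmetric. For $0\le l\le\log_2\ell$, let $M_l\ge0$ be the largest sum of the $\sigma_i$ over an initial segment, possibly empty, of $[2^l,2^{l+1})\cap[1,\ell]$. Summation by parts gives $\sum_i\sigma_iw_i\le\sum_lw_{2^l}M_l$. Monotonicity gives $\sum_iw_i^2\ge\sum_l2^{l-1}w_{2^l}^2$. Therefore
\[
\sum_i\sigma_iw_i-2\sum_iw_i^2\le\sum_l\big(w_{2^l}M_l-2^lw_{2^l}^2\big)\le\sum_lM_l^2/2^{l+2}.
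\]
By Lemma~\ref{lem.hoef}(a), $M_l^2/2^{l+1}$ is stochastically dominated by a standard exponential variable, so $\E\exp(M_l^2/2^{l+2})\le2$. The $M_l$ are independent, so the exponential of the right-hand side has mean at most $2\ell\le2N$.

Different blocks are independent, and there are at most $(4N)^b$ ways to choose $b$ blocks and their types. The functions with $s(g)=s$ thus contribute at most $(3N)^{-5s}\sum_{b=1}^{2s}(8N^2)^b\le2(3N)^{-s}$ to \eqref{eq.adm}. These terms sum to at most $1$.
\end{proof}

For $P\ne Q$ on $\R$, define
\begin{equation}\label{eq.s}
s_\eps(P,Q)=\min\{s(g):\ g\text{ is a witness and }m_\eps(g)\le4/I\}.
\end{equation}
This number is finite. Indeed, there are step functions $g_l$ with $\norm{g_l}\le\eps$ that converge to $g^*$ in $L^1(\nu)$. They have $a(g_l)\to I$ and $v(g_l)\to v(g^*)\le I$, so $\limsup_l m_\eps(g_l)\le2/I$. Since $g^*$ is a monotone function of $q/p$, the number $s_\eps(P,Q)$ is also at most the number of monotone pieces of any version of $q/p$.

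\begin{example}\label{ex.rates}
For $P=\mathcal N(0,1)$ and $Q=\mathcal N(\theta,1)$ with $0<\theta\le1$, we have $s=1$ and $1/I\asymp\theta^{-2}+(\eps\theta)^{-1}$. For $P$ uniform on $[0,1]$ and $Q=(1-\theta)P+\theta\,\mathrm{Unif}(1,2]$, we have $s=1$ and $1/I\asymp(\eps\theta)^{-1}$. In the second case, the Mann--Whitney and Kolmogorov--Smirnov error bounds cited above are at least of order $\theta^{-2}$.
\end{example}

\begin{lemma}[General data]\label{lem.vc}
Let $\A$ be a class of sets of VC dimension $d\ge1$. Let $\G$ consist of the positive multiples of the functions $\sum_{l=0}^{J-1}2^{-l}(\mathbf 1_{A_l}-\mathbf 1_{B_l})$, where $J\ge1$ and $A_l,B_l\in\A\cup\{\emptyset\}$. Let $J(g)$ be the least $J$ that represents $g$. Then $\G$ is admissible with $D_N(g)=3dJ(g)\log(3N)$.

If $\{r\ge t\}$ and $\{r\le-t\}$ belong to $\A\cup\{\emptyset\}$ for all $t>0$, then $\G$ contains a witness with $J(g)\le\lceil\log_4(16/I)\rceil$ and $m_\eps(g)\le16/I$.
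\end{lemma}

\begin{proof}
By the Sauer--Shelah lemma, the functions with $J(g)=J$ give at most $(3N)^{2dJ}$ vectors $(g(z_i))_{i\le N}$ up to scaling. Maximizing $\sum\sigma_ig(z_i)-2\sum g(z_i)^2$ over the scale gives at most $Z^2/8$, with $Z$ as in \eqref{eq.subg}. So the left side of \eqref{eq.adm} is at most $\sum_{J\ge1}2(3N)^{-dJ}\le1$.

For the second claim, take $J=\lceil\log_4(16/I)\rceil$, $A_l=\{r\ge\eps2^{-l}\}$, $B_l=\{r\le-\eps2^{-l}\}$ and the multiplier $\eps/2$. Then $gr\ge0$ and $|g|\le|g^*|$. Moreover $|g|\ge|g^*|/4$ wherever $|r|\ge\eps2^{1-J}$, and the remaining points contribute at most $2\cdot4^{1-J}\le I/2$ to $I$. Hence $a(g)\ge I/8$, and Lemma~\ref{lem.witness} applies.
\end{proof}

For instance, halfspaces cover all mean shifts of a multivariate Gaussian, whatever the covariance. From now on we fix an admissible family. We use admissibility only through the next lemma.

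\begin{lemma}\label{lem.dev}
Let $U$ and $A$ be disjoint index sets with $|U|\le|A|=N$, and let $(x_i)_{i\in U\cup A}$ be i.i.d. For either choice of sign, with probability at least $1-e^{-u}$, every $g\in\G$ satisfies
\[
\pm\Big(\sum_{i\in U}g(x_i)-\frac{|U|}N\sum_{i\in A}g(x_i)\Big)\le4\sum_{i\in U\cup A}g(x_i)^2+D_N(g)+u .
\]
\end{lemma}

\begin{proof}
The case $U=\emptyset$ is trivial for $u\ge0$, and the claim is vacuous for $u<0$. Otherwise let $\Phi$ be the supremum over $g$ of the left side minus the first two terms on the right. By Markov's inequality it suffices to show that $\E e^\Phi\le1$. For an injection $\pi:U\to A$, put
\[
\Phi_\pi=\sup_g\Big\{\pm\sum_{i\in U}\big(g(x_i)-g(x_{\pi(i)})\big)-4\sum_{i\in U}\big(g(x_i)^2+g(x_{\pi(i)})^2\big)-D_N(g)\Big\}.
\]
Then $\Phi$ is at most the average of $\Phi_\pi$ over all $\pi$, so by convexity it suffices to bound $\E e^{\Phi_\pi}$. Swapping $x_i$ with $x_{\pi(i)}$ preserves the law of the data. We may therefore replace $\pm$ by an independent sign $\sigma_i$ in each term. The resulting variable is at most $(\Phi'+\Phi'')/2$, where
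\[
\Phi'=\sup_g\Big\{\sum_{i\in U}\sigma_i\,2g(x_i)-2\sum_{i\in U}(2g(x_i))^2-D_N(g)\Big\},
\]
and $\Phi''$ is the same with $-\sigma_i$ and $x_{\pi(i)}$. Since $2g\in\G$ and $D_N\ge D_{|U|}$, \eqref{eq.adm} gives $\E e^{\Phi'}\le1$ and $\E e^{\Phi''}\le1$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{The score}

Fix an integer $N$, an index set $W$ with $|W|\le5N$, and weights $w_i\in[-2,2]$ that do not depend on the data. Define
\[
V(g)=\sum_{i\in W}g(x_i)^2,\qquad R(g)=4V(g)+D_N(g),\qquad F(g)=\sum_{i\in W}w_ig(x_i)-9R(g).
\]
Thus $F(g)$ is the evidence that $g$ finds in the data, less a penalty for overfitting. Let $\Lambda=\{\eps,2\eps,4\eps,\dots\}\cap(0,1]$. The \emph{score} is
\begin{equation}\label{eq.score}
S=\sup\{\lambda F(g):\ g\in\G,\ \lambda\in\Lambda,\ \lambda\norm g\le\eps\}.
\end{equation}
The factor $\lambda$ shrinks the evidence and the penalty together. For this reason the complexity will multiply $m_1$ and not $m_\eps$.

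For the family of Lemma~\ref{lem.mono}, $S$ can be computed with a number of arithmetic operations polynomial in $N$ and $\log(1/\eps)$. Fix $\lambda$ and sort the distinct data values. On a run of consecutive values, maximizing $\sum(w_ig(x_i)-36g(x_i)^2)$ over monotone $g$ with $\norm g\le\eps/\lambda$ is a bounded isotonic regression. Each run costs $45\log(3N)$, and dynamic programming finds the best division into runs.

\begin{lemma}\label{lem.sens}
The score has sensitivity $40\eps$.
\end{lemma}

\begin{proof}
Every pair allowed in \eqref{eq.score} has $\norm g\le1$. Changing one entry moves $\lambda F(g)$ by at most $\lambda(4\norm g+36\norm g^2)\le40\eps$.
\end{proof}

Put $C_0=10^7$. For a witness $g\in\G$ and $u\ge1$, say that $N$ is \emph{$u$-sufficient for $g$} if
\begin{equation}\label{eq.suff}
N\ge C_0\big(D_N(g)\,m_1(g)+u\,m_\eps(g)\big).
\end{equation}

\begin{lemma}\label{lem.power}
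Let $(x_i)_{i\in W}$ be independent, each with law $P$ or $Q$. Suppose $N$ is $u$-sufficient for $g$ and $\E\sum_iw_ig(x_i)\ge Na(g)/2$. Then with probability at least $1-e^{-u}$,
\[
S\ge\frac N{16000\,m_\eps(g)}\ge625u .
\]
\end{lemma}

\begin{proof}
Write $m_1=m_1(g)$ and $m_\eps=m_\eps(g)$, and let $f=g/(1000\,a(g)m_1)$. Then
\[
\norm f\le10^{-3},\qquad a(f)=1/(1000m_1),\qquad v(f)\le a(f)/1000 .
\]
The variables $Y_i=w_if(x_i)-36f(x_i)^2$ satisfy $|Y_i|\le1$ and $Y_i^2\le5f(x_i)^2$. Hence
\[
-\log\E e^{-\sum_iY_i}\ge\sum_i(\E Y_i-\E Y_i^2)\ge Na(f)/2-41\cdot5Nv(f)\ge Na(f)/4 .
\]
By Markov's inequality and \eqref{eq.suff}, with probability at least $1-e^{-u}$ we have
\[
F(f)\ge Na(f)/4-u-9D_N(g)\ge Na(f)/8 .
\]
Some $\lambda\in\Lambda$ has $\lambda\norm f\le\eps$ and $\lambda\ge\frac12\min\{1,\eps/\norm f\}$. For this $\lambda$,
\[
\lambda a(f)\ge\frac12\min\Big\{\frac1{1000m_1},\frac{\eps a(g)}{\norm g}\Big\}\ge\frac1{2000m_\eps}.
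\]
This proves the first inequality, and the second follows from \eqref{eq.suff}.
\end{proof}

\subsection{Offline algorithm for one change}

Divide $W=[1,5N]$ into five consecutive blocks $A,A',M,B',B$ of length $N$. The change is assumed to lie in $M$. The outer blocks supply a contrast and a center:
\[
T(g)=\sum_{i\in B}g(x_i)-\sum_{i\in A}g(x_i),\qquad c(g)=\frac1{2N}\sum_{i\in A\cup B}g(x_i).
\]
A candidate $k\in M$ labels the three inner blocks by
\[
y_i(k)=\begin{cases}+1,&i\in A'\ \text{ or }\ i\in M,\ i\ge k,\\-1,&i\in B'\ \text{ or }\ i\in M,\ i<k.\end{cases}
\]
The label $+1$ means ``after the change'', so $A'$ and $B'$ are always mislabeled. They are the decoys. Put
\begin{equation}\label{eq.Fk}
\Gamma_k(g)=\sum_{i\in A'\cup M\cup B'}y_i(k)\big(g(x_i)-c(g)\big),\qquad F_k(g)=T(g)+\tfrac13\Gamma_k(g)-9R(g).
\end{equation}
Since $|\sum_iy_i(k)|\le N$, the linear part of $F_k$ has the form $\sum_iw_ig(x_i)$ with $|w_i|\le7/6$. Let $S_k$ be the corresponding score \eqref{eq.score}.

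\begin{algorithm}[H]
\caption{Private localization in a window: \Window$(x_1,\dots,x_{5N};\eps)$}
\begin{algorithmic}
\State Compute $S_k$ for each $k\in M$
\State Output $\tilde k=k$ with probability $p(k\mid X)\propto\exp(S_k/80)$
\end{algorithmic}
\end{algorithm}

\subsection{Theoretical properties}

\begin{theorem}\label{thm.windowpriv}
\Window\ is $\eps$-differentially private.
\end{theorem}

\begin{proof}
Combine Lemmas~\ref{lem.em} and~\ref{lem.sens}.
\end{proof}

Accuracy is harder, because the function that attains $S_k$ depends on the very points that distinguish $k$ from the true change-point. A uniform bound over $\G$ on those points would put the complexity into the error. We use a uniform bound only on the scale of the whole window, and use exchangeability with the decoys on smaller scales.

\begin{theorem}\label{thm.windowacc}
Let $x_i\sim P$ for $i<k^*$ and $x_i\sim Q$ for $i\ge k^*$, independently, where $k^*\in M$. If $N$ is $\log(11N/\beta)$-sufficient for a witness $g\in\G$, then for every $\alpha\ge0$,
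\[
\Pr[|\tilde k-k^*|>\alpha]\le\beta+60\exp\Big(-\frac\alpha{C_0m_\eps(g)}\Big).
\]
\end{theorem}

\begin{proof}
Put $u=\log(11N/\beta)$, $\mu=C_0m_\eps(g)$, $\ell=\lceil\mu\rceil\le2\mu$, and $S_*=N/(16000m_\eps(g))\ge625u$. We show that every $k\in M$ with $|k-k^*|\ge\ell$ satisfies
\begin{equation}\label{eq.goal}
\Pr[\tilde k=k]\le\frac\beta N+\frac2\ell\exp\Big(-\frac{|k-k^*|-\ell}\mu\Big).
\end{equation}
We first treat $k\le k^*-\ell$.

\emph{Step 1: a good event.} The inner blocks consist of three sets of $P$-points, namely $A'$, $M\cap[1,k)$ and $[k,k^*)$, and two sets of $Q$-points, namely $M\cap[k^*,5N]$ and $B'$. The label $y_i(k)$ is constant on each set. Apply Lemma~\ref{lem.dev} with both signs, comparing each $P$-set with $A$ and each $Q$-set with $B$. The average of a function $f$ is $c(f)-T(f)/(2N)$ on $A$ and $c(f)+T(f)/(2N)$ on $B$. So except with probability $10e^{-u}$, each of the five sets $U$ and every $f\in\G$ satisfy
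\begin{equation}\label{eq.five}
\Big|\sum_{i\in U}\big(f(x_i)-c(f)\big)\pm\frac{|U|}{2N}T(f)\Big|\le R(f)+u,
\end{equation}
with $+$ for $P$-sets and $-$ for $Q$-sets.

For the fixed witness $g$, we have $\E T(g)=Na(g)$ and $|\E\Gamma_k(g)|\le3Na(g)/2$. So Lemma~\ref{lem.power} applies, and $S_k\ge S_*$ except with probability $e^{-u}$. Let $E_k$ be the event that $S_k\ge S_*$ and \eqref{eq.five} holds. It fails with probability at most $\beta/N$.

\emph{Step 2: the fitted function is small on the mislabeled $P$-points.} Fix $X\in E_k$. Choose a pair $(f,\lambda)$ allowed in \eqref{eq.score} with $\lambda F_k(f)\ge S_k-1$. Write $F,T,R,V,c$ for $F_k(f),T(f),R(f),V(f),c(f)$. By \eqref{eq.five}, $|\Gamma_k(f)|\le\frac32|T|+5(R+u)$, and hence
\[
F\le T+\tfrac12|T|-\tfrac{22}3R+\tfrac53u .
\]
Since $F\ge S_*-1>\frac53u$, this forces $T>0$, and then $T/2\ge F/3+\frac{22}9R-\frac59u$.

Let $\Pi=A'\cup[k,k^*)$. These are exactly the $P$-points with label $+1$, and $|\Pi|\ge N$. Applying \eqref{eq.five} to the two parts of $\Pi$, and using $R\ge4V$, gives
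\[
\frac1{|\Pi|}\sum_{i\in\Pi}(f(x_i)-c)\le-\frac{T/2-2R-2u}N\le-\frac{F/3+V-3u}N .
\]
Let $\eta=\lambda/120$. Since $\eta\le1$, $\norm f\le1$, and the average of $f^2$ on $\Pi$ is at most $V/N$,
\begin{equation}\label{eq.mgf}
\frac1{|\Pi|}\sum_{i\in\Pi}e^{\eta(f(x_i)-c)}\le\exp\Big(-\eta\,\frac{F/3+V-3u}N+\eta^2\frac VN\Big)\le\exp\Big(-\frac{\lambda(F/3-3u)}{120N}\Big)\le e^{-1/\mu}.
\end{equation}
The last step uses $\lambda(F/3-3u)\ge(S_*-1)/3-3u\ge S_*/4$ and $S_*/(480N)\ge1/\mu$.

\emph{Step 3: permuting.} Let $\pi$ be a uniform permutation of $\Pi$. Let $X^\pi$ be the data with $x_i$ replaced by $x_{\pi(i)}$ for $i\in\Pi$. All indices in $\Pi$ have the same weight in $F_k$. So the function $F_k(\cdot)$ is the same for $X^\pi$ as for $X$, and
\[
S_k(X^\pi)=S_k(X)\le\lambda F+1 .
\]
Now let $k<k'\le k^*$. Moving from $k$ to $k'$ flips the labels on $[k,k')\subseteq\Pi$. Using the same pair $(f,\lambda)$ in the score for $k'$ gives
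\[
S_{k'}(X^\pi)\ge\lambda F-\frac{2\lambda}3\sum_{i\in[k,k')}\big(f(x_{\pi(i)})-c\big).
\]
The function $f$ does not depend on $\pi$, so the sum is over a sample without replacement from a fixed list. By Lemma~\ref{lem.hoef}(b) and \eqref{eq.mgf},
\begin{equation}\label{eq.ratio}
\E_\pi\exp\Big(\frac{S_k(X^\pi)-S_{k'}(X^\pi)}{80}\Big)\le2e^{-(k'-k)/\mu}.
\end{equation}

\emph{Step 4: the output probability.} Let $J=(k^*-\ell,k^*]$. It has $\ell$ elements, all in $M$ and larger than $k$. For any data, the inequality between the harmonic and arithmetic means gives
\[
p(k\mid\cdot)\le\frac{e^{S_k/80}}{\sum_{k'\in J}e^{S_{k'}/80}}\le\frac1{\ell^2}\sum_{k'\in J}e^{(S_k-S_{k'})/80}.
\]
By \eqref{eq.ratio}, every $X\in E_k$ therefore has $\E_\pi p(k\mid X^\pi)\le(2/\ell)e^{-(k^*-k-\ell)/\mu}$. The points in $\Pi$ are i.i.d., so $X^\pi$ has the law of $X$, and $\Pr[\tilde k=k]=\E_X\E_\pi p(k\mid X^\pi)$. Bounding the inner expectation by $1$ outside $E_k$ proves \eqref{eq.goal} for this $k$.

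For $k\ge k^*+\ell$ the argument is the mirror image. The five sets are $A'$, $M\cap[1,k^*)$, $[k^*,k)$, $M\cap[k,5N]$ and $B'$. We take $\Pi=B'\cup[k^*,k)$, the $Q$-points with label $-1$, and $J=[k^*,k^*+\ell)$. In \eqref{eq.mgf} and Step 3 we replace $f-c$ by $c-f$.

Finally, if $\alpha\ge\ell$, summing \eqref{eq.goal} over $|k-k^*|>\alpha$ gives at most
\[
\beta+\frac4\ell\cdot\frac{e^{\ell/\mu}e^{-\alpha/\mu}}{1-e^{-1/\mu}}\le\beta+8e^2e^{-\alpha/\mu}\le\beta+60e^{-\alpha/\mu},
\]
because $(1-e^{-1/\mu})^{-1}\le1+\mu\le2\ell$. If $\alpha<\ell$, the claimed bound exceeds $1$.
\end{proof}

\section{Online private change-point detection}\label{s.online}

The online algorithm compares adjacent windows of every length, so it needs no window size and no estimate of the change time. For $2h\le t$, let $S_{t,h}$ be the score \eqref{eq.score} with $N=h$, weights $-1$ on $(t-2h,t-h]$, and weights $+1$ on $(t-h,t]$. Put $u_t=\log(8t^3/\beta)$. After each alarm the algorithm discards all past data. We call the period from one restart up to and including the next alarm a \emph{run}.

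\begin{algorithm}[H]
\caption{Private monitoring: \Online$(X;\eps,\beta)$}
\begin{algorithmic}
\State Set $b=1$ and draw $\rho_1\sim\Lap(80)$
\For{$t=1,2,\dots$}
\State Let $\bar S_t=\max\{S_{t,h}:h\ge1,\ t-2h+1\ge b\}$, or $\bar S_t=0$ if there is no such $h$
\State Draw $Z_t\sim\Lap(160)$
\If{$\bar S_t+Z_t>241u_t+\rho_b$}
\State Raise an alarm, set $b=t+1$, and draw $\rho_b\sim\Lap(80)$
\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm.onlinepriv}
\Online\ is $\eps$-differentially private.
\end{theorem}

\begin{proof}
Each run is \AboveThresh\ applied to the queries $\bar S_t-241u_t$, which have sensitivity $40\eps$ by Lemma~\ref{lem.sens}. A finite prefix of the output determines the runs, the last of which may be unfinished. The probability of the prefix is a product with one factor per run, and each factor depends only on the data in its run. Changing one entry affects at most one factor, by at most $e^\eps$ (Lemma~\ref{lem.at}).
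\end{proof}

\begin{theorem}\label{thm.onlineacc}
Let $X$ follow the model of Section~\ref{s.cp}, and let $\mathcal J$ be a set of changes. For each $j\in\mathcal J$, suppose some integer $h_j\le L_j$ is $\log(64k_j^3/\beta)$-sufficient for some witness $g_j\in\G$ for $(P_{j-1},P_j)$. With probability at least $1-\beta$, all of the following hold.
\begin{enumerate}
\item[(a)] Every run that ends in an alarm contains points from both sides of some change.
\item[(b)] For each $j\in\mathcal J$ there is an alarm in $[k_j-h_j,k_j+h_j)$.
\item[(c)] If $\mathcal J$ contains every change and $2h_j\le L_j$ for all $j$, then there is exactly one alarm per change, and the $j$th alarm lies in $[k_j,k_j+h_j)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may draw $\rho_t$ for every $t$ in advance. Consider the following events.
\begin{itemize}
\item For all $t$, $|\rho_t|\le80u_t$ and $|Z_t|\le160u_t$. Each bound fails with probability $e^{-u_t}$.
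\item For all $t,h$ such that $(t-2h,t]$ lies within one segment $[k_j,k_{j+1})$, $S_{t,h}\le u_t$. Each bound fails with probability at most $e^{-u_t}$, by Lemma~\ref{lem.dev} and $\lambda\le1$.
\item For all $j\in\mathcal J$, $S_{t_j,h_j}\ge625u_{2k_j}$, where $t_j=k_j+h_j-1\le2k_j$. Each bound fails with probability at most $e^{-u_{2k_j}}$, by Lemma~\ref{lem.power}.
\end{itemize}
The total failure probability is at most $\sum_t(t/2+3)\beta/(8t^3)<\beta$. Assume that all these events hold.

If the current run lies within one segment, then $\bar S_t+Z_t\le161u_t\le241u_t+\rho_b$, so there is no alarm. This proves (a).

If the run in progress at time $t=t_j$ began at or before $k_j-h_j$, then $\bar S_t+Z_t\ge465u_t>241u_t+\rho_b$, so there is an alarm at $t_j$. Otherwise there was an alarm in $[k_j-h_j,t_j)$. This proves (b).

For (c) we use induction on $j$. The $j$th run begins no earlier than $k_{j-1}$ and no later than $k_j-h_j$. For $j>1$ this follows from the inductive hypothesis and $h_{j-1}+h_j\le k_j-k_{j-1}$. By (a) the run does not end before $k_j$, and by the previous paragraph it ends by $t_j$. By (a) again, no alarm follows the one for the last change.
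\end{proof}

Parts (a) and (b) place no condition on the changes outside $\mathcal J$, which may be arbitrarily small or close together.

\section{Multiple change-points in the offline setting}\label{s.multi}

The full offline algorithm finds the changes roughly with \Online\ and refines each with \Window. The two stages use disjoint halves of the data, so neither the privacy loss nor the error accumulates over the changes.

\begin{algorithm}[H]
\caption{Private segmentation: \Offline$(x_1,\dots,x_n;\eps,\beta)$}
\begin{algorithmic}
\State Let $n'=\lfloor n/2\rfloor$, $X^{o}=(x_{2i-1})_{i\le n'}$ and $X^{e}=(x_{2i})_{i\le n'}$
\State Let $\tau_1<\dots<\tau_{\tilde K}$ be the alarms of \Online$(X^o;\eps,\beta)$, and put $\tau_0=0$, $\tau_{\tilde K+1}=n'$
\For{$j=1,\dots,\tilde K$}
\State Let $N_j=\lfloor\min\{\tau_j-\tau_{j-1},\tau_{j+1}-\tau_j\}/5\rfloor$
\State Run \Window\ on the entries of $X^e$ indexed by $(\tau_j-3N_j,\tau_j+2N_j]$
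\State Let $\kappa_j$ be the selected index of $X^e$ (or $\kappa_j=\tau_j$ if $N_j=0$), and output $\tilde k_j=2\kappa_j$
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm.offlinepriv}
\Offline\ is $\eps$-differentially private.
\end{theorem}

\begin{proof}
An entry of $X^o$ influences the output only through the alarms, which are private by Theorem~\ref{thm.onlinepriv}. An entry of $X^e$ does not influence the alarms. Given the alarms, the windows are disjoint, since $2N_j+3N_{j+1}\le\tau_{j+1}-\tau_j$. So the entry affects at most one call to \Window, and Theorem~\ref{thm.windowpriv} applies.
\end{proof}

\begin{theorem}\label{thm.offlineacc}
Let $X$ follow the model of Section~\ref{s.cp} with $K$ changes. Suppose each change $j$ has a witness $g_j\in\G$ for $(P_{j-1},P_j)$ such that
\[
L_j\ge30H_j,\qquad\text{where}\quad H_j=\Big\lceil C_0\Big(D_{L_j}(g_j)\,m_1(g_j)+m_\eps(g_j)\log\frac{64n^3}\beta\Big)\Big\rceil .
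\]
Then $\Pr[\tilde K\ne K]\le\beta$, and for each $j$ and every $\alpha\ge0$,
\[
\Pr\big[\tilde K\ne K\ \text{ or }\ |\tilde k_j-k_j|>2\alpha+1\big]\le2\beta+60\exp\Big(-\frac\alpha{C_0m_\eps(g_j)}\Big).
\]
\end{theorem}

\begin{proof}
Change $j$ occurs at index $k_j^o=\lceil(k_j+1)/2\rceil$ of $X^o$ and at index $k_j^e=\lceil k_j/2\rceil\le k_j^o$ of $X^e$. Its spacing in $X^o$ is at least $L_j/2-1\ge2H_j$. So Theorem~\ref{thm.onlineacc}(c) applies with $h_j=H_j$. With probability at least $1-\beta$, it gives $\tilde K=K$ and
\begin{equation}\label{eq.tau}
k_j^e\le\tau_j\le k_j/2+H_j\qquad(1\le j\le K).
\end{equation}
Condition on alarms with these properties, and assume $K\ge1$. The conditioning does not change the law of $X^e$.

For $0\le j\le K$ let $G_j=k_{j+1}-k_j$, and put $H_0=H_{K+1}=0$. Then $G_j\ge30\max\{H_j,H_{j+1}\}$. By \eqref{eq.tau} and the definitions of $\tau_0$ and $\tau_{K+1}$,
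\[
|\tau_{j+1}-\tau_j-G_j/2|\le\max\{H_j,H_{j+1}\}+1\le G_j/15 .
\]
Thus $\frac{13}{30}G_j\le\tau_{j+1}-\tau_j\le G_j$, which gives $2H_j\le N_j\le L_j$ for $1\le j\le K$.

We now check the hypotheses of Theorem~\ref{thm.windowacc} for the $j$th window. Its middle block $(\tau_j-N_j,\tau_j]$ contains $k_j^e$, by \eqref{eq.tau}. It begins after $\tau_{j-1}$, so all its points come after the previous change. If $j<K$, it ends before $k_{j+1}^e$, because
\[
\tau_j+2N_j\le\tau_{j+1}-\tfrac35(\tau_{j+1}-\tau_j)<\tau_{j+1}-H_{j+1}\le k_{j+1}^e .
\]
Since $H_j\le N_j\le L_j$, the length $N_j$ is $\log(11N_j/\beta)$-sufficient for $g_j$. Theorem~\ref{thm.windowacc} therefore bounds $|\kappa_j-k_j^e|$, and $|\tilde k_j-k_j|\le2|\kappa_j-k_j^e|+1$ completes the proof.
\end{proof}

Specializing to real data gives our main theorem.

\begin{theorem}\label{thm.main}
There is a universal constant $C$ with the following property. Run \Online\ and \Offline\ with the family of Lemma~\ref{lem.mono} on independent real-valued data with arbitrary distributions $P_0,P_1,\dots$. Let $I_j=I_\eps(P_{j-1},P_j)$, $s_j=s_\eps(P_{j-1},P_j)$ and
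\[
h_j(t)=\Big\lceil\frac C{I_j}\Big(s_j\log\frac{4s_j}{I_j}+\log\frac t\beta\Big)\Big\rceil .
\]
\begin{enumerate}
\item[(a)] Suppose $L_j\ge2h_j(k_j)$ for all $j$. With probability at least $1-\beta$, \Online\ raises exactly one alarm per change, and the $j$th alarm lies in $[k_j,k_j+h_j(k_j))$.
\item[(b)] Suppose $L_j\ge h_j(n)$ for all $j$. For each $j$, with probability at least $1-3\beta$, \Offline\ returns the correct number of changes and $|\tilde k_j-k_j|\le C\log(2/\beta)/I_j$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq.s}, there are witnesses with $s(g_j)=s_j$ and $m_1(g_j)\le m_\eps(g_j)\le4/I_j$. The conditions of Theorems~\ref{thm.onlineacc} and~\ref{thm.offlineacc} then follow from inequalities $x\ge A\log(3x)+B$, for $x=h_j$ and $x=L_j$ respectively. Here $A$ is a constant multiple of $s_j/I_j$, and $B$ is a constant multiple of $\log(t/\beta)/I_j$, with $t=k_j$ or $t=n$. Since $\log(3x)\le x/(2A)+\log(6A)$, such an inequality holds whenever $x\ge2A\log(6A)+2B$. This is the case for $x\ge h_j(t)$ if $C$ is large. For the error in (b), take $\alpha=C_0m_\eps(g_j)\log(60/\beta)$ in Theorem~\ref{thm.offlineacc}.
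\end{proof}

The second row of Table~\ref{tab} follows from Theorem~\ref{thm.offlineacc} and Lemma~\ref{lem.vc}. To control all changes at once, replace $\beta$ by $\beta/\bar K$ for any upper bound $\bar K$ on their number.

\section{Lower bounds}\label{s.lower}

We first bound what an algorithm can do when it knows $P$ and $Q$. We then show that not knowing them has a real cost.

\subsection{Known distributions}

The next lemma is a form of the argument of \cite{CKMSU19}, which passes through an intermediate distribution; see also \cite{JGB26}. We need a version for events of small probability.

\begin{lemma}\label{lem.change}
Let $X$ and $X'$ each have independent entries. Suppose their laws agree except at $m$ indices, where $X$ has law $P$ and $X'$ has law $Q$. For every $\eps$-differentially private $\M$ and every event $E$,
\[
\Pr[\M(X')\in E]^4\le e^{104\,mI}\Pr[\M(X)\in E].
\]
\end{lemma}

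\begin{proof}
Let $G=\{|r|\le\eps/8\}$ and $\delta=\int_Gr\,d\nu=-\int_{G^c}r\,d\nu$, so that $|\delta|\le1/4$. On $G$, both $p$ and $q$ lie in $[7/16,9/16]$. Hence $p+r\mathbf 1_G-\delta p$ is nonnegative, and it is the density of a distribution $\tilde Q$. We have
\[
\chi^2(\tilde Q\|P)\le\int_G\frac{r^2}p\,d\nu\le3\int_Gr^2\,d\nu,\qquad \TV(Q,\tilde Q)=\frac12\int|r\mathbf 1_{G^c}+\delta p|\,d\nu\le\int_{G^c}|r|\,d\nu .
\]
Outside $G$ we have $\eps|r|\le8\min\{r^2,\eps|r|\}$. Therefore $\chi^2(\tilde Q\|P)+13\eps\TV(Q,\tilde Q)\le104I$.

Let $\varphi(x)=\Pr[\M(x)\in E]$. Let $Y$ have law $\tilde Q$ at the $m$ indices and agree with $X'$ elsewhere. Couple $Y$ with $X'$ so that the number $d$ of disagreements is binomial with parameters $m$ and $\TV(Q,\tilde Q)$. Privacy gives $\varphi(X')\le e^{\eps d}\varphi(Y)$. Since $\varphi^2\le\varphi$, two applications of the Cauchy--Schwarz inequality give
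\[
(\E\varphi(X'))^2\le\E\varphi(Y)\big(1+(e^{2\eps}-1)\TV(Q,\tilde Q)\big)^m,\qquad(\E\varphi(Y))^2\le\E\varphi(X)\big(1+\chi^2(\tilde Q\|P)\big)^m .
\]
Combine these, using $2(e^{2\eps}-1)\le13\eps$.
\end{proof}

\begin{theorem}\label{thm.oracle}
Fix $P\ne Q$ and an $\eps$-differentially private algorithm, which may depend on $P$ and $Q$.
\begin{enumerate}
\item[(a)] \emph{Error.} Let $\beta\le1/10$ and let $\alpha\ge0$ be an integer. Suppose the algorithm locates a change from $P$ to $Q$ within $\alpha$ with probability at least $1-\beta$, both when the change is at $k$ and when it is at $k+2\alpha+1$, all else being equal. Then $2\alpha+1\ge\log(1/\beta)/(130I)$.
\item[(b)] \emph{Delay.} Let $h\le n$. Suppose an online algorithm raises an alarm with probability at most $\beta$ on i.i.d.\ data from $P$. Suppose that for each $k\in[n,2n)$, a single change to $Q$ at time $k$ makes the first alarm fall in $[k,k+h)$ with probability at least $1/2$. Then $h\ge\log\big(\lfloor n/h\rfloor/(16\beta)\big)/(104I)$.
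\item[(c)] \emph{Spacing.} Let $n\ge3L$. Suppose that on every stream of length $n$ that changes from $P$ to $Q$ and back, with spacings at least $L$, the first estimate is at distance less than $L/2$ from $k_1$ with probability at least $1/2$. Then $L\ge\log\big((\lfloor n/L\rfloor-2)/16\big)/(104I)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (a), apply Lemma~\ref{lem.change} with $m=2\alpha+1$ to the event that the estimate is within $\alpha$ of $k$. This gives $(1-\beta)^4\le e^{104mI}\beta$, and $\log((1-\beta)^4/\beta)\ge0.8\log(1/\beta)$ for $\beta\le1/10$.

For (b), consider $k=n+ih$ with $0\le i<\lfloor n/h\rfloor$. The event that the first alarm falls in $[k,k+h)$ depends on only $h$ post-change points. By Lemma~\ref{lem.change}, it has probability at least $e^{-104hI}/16$ on i.i.d.\ data from $P$. These events are disjoint, and their total probability is at most $\beta$.

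For (c), place $Q$ on $(iL,(i+1)L]$, for $1\le i\le\lfloor n/L\rfloor-2$. The corresponding success events are disjoint. Each has probability at least $e^{-104LI}/16$ on i.i.d.\ data from $P$, and these probabilities sum to at most $1$.
\end{proof}

\subsection{Unknown distributions}

Fix $0<\theta\le1/2$ and distinct points $z_1,\dots,z_{2s}$. Let $P$ be uniform on these points. For $\xi\in[-1,1]^s$, let $Q_\xi$ give mass $(1-\theta\xi_b)/(2s)$ to $z_{2b-1}$ and mass $(1+\theta\xi_b)/(2s)$ to $z_{2b}$. When $\xi\in\{\pm1\}^s$, the sign of $Q_\xi-P$ is a witness with
\[
m_1=2/\theta^2+1/\theta,\qquad m_\eps=2/\theta^2+1/(\eps\theta)\asymp1/I_\eps(P,Q_\xi).
\]
If the points are real and increasing, this witness can be taken with $s(g)\le s$. If they are shattered by a class $\A$, it can be taken with $J(g)=1$. In either case, with $\A$ of VC dimension $O(s)$, Theorem~\ref{thm.offlineacc} attains error $O(m_\eps)$ at spacing $O((s\,m_1+m_\eps)\log n)$ and constant confidence. The next theorem shows that the term $s\,m_1$ is needed.

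\begin{theorem}\label{thm.ignorance}
Let $\alpha\ge0$ be an integer with $k+2\alpha+1\le n$. Suppose an $\eps$-differentially private algorithm on $n$ points locates a single change from $P$ to $Q_\xi$ within $\alpha$ with probability at least $3/4$. Suppose it does so for every $\xi\in\{\pm1\}^s$, both when the change is at $k$ and when it is at $k+2\alpha+1$. Then
\[
2\alpha+1\ge\max\Big\{\frac s{4n\theta^4},\ \frac1{\eps\theta^2}\sqrt{\frac s{2n}}\Big\}.
\]
In particular, if $n=\eta s/\theta^2$ with $\eta\le1$, then $2\alpha+1\ge m_\eps/(10\sqrt\eta)$.
\end{theorem}

\begin{proof}
Let $m=2\alpha+1$, draw $\xi$ uniformly from $\{\pm1\}^s$, and reveal the data in reverse order. The two resulting laws have the same conditional distributions except at the indices $i\in[k,k+m)$. At such an index, one law draws $x_i$ from $P$. The other draws it from $Q_\zeta$, where $\zeta=\E[\xi\mid x_{i+1},\dots,x_n]$.

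Under the second law, the mutual information between $\xi$ and $(x_{i+1},\dots,x_n)$ is at most $n\max_\xi D_{KL}(Q_\xi\|P)\le n\theta^2$. The coordinates of $\xi$ are independent, so this information is at least the sum of the informations about the individual coordinates. By Pinsker's inequality that sum is at least $\frac12\sum_b\E\zeta_b^2$. Hence
\[
\E\chi^2(Q_\zeta\|P)=\frac{\theta^2}s\sum_b\E\zeta_b^2\le\frac{2n\theta^4}s=:\gamma^2,\qquad\E\TV(Q_\zeta,P)\le\frac\gamma2 .
\]
By the chain rule, the Kullback--Leibler divergence of the second law from the first is at most $m\gamma^2$. Coupling the entries one at a time, we can also make the two streams differ in at most $m\gamma/2$ entries on average.

The probability that the estimate is within $\alpha$ of $k$ differs by at least $1/2$ between the two laws. Pinsker's inequality gives $1/2\le\sqrt{m\gamma^2/2}$. Changing one entry moves any output probability by at most $1-e^{-\eps}\le\eps$, so the coupling gives $1/2\le\eps m\gamma/2$. These are the two claimed bounds. For $n=\eta s/\theta^2$ they imply $m_\eps\le(8\eta+\sqrt{2\eta})\,m\le10\sqrt\eta\,m$.
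\end{proof}

Our upper and lower bounds on the complexity term differ by a logarithmic factor, and we do not know which is correct.

\begin{thebibliography}{CKMSU19}

\bibitem[ASZ18]{ASZ18} J.~Acharya, Z.~Sun, and H.~Zhang. Differentially private testing of identity and closeness of discrete distributions. In \emph{NeurIPS}, 2018.

\bibitem[BBS17]{BBS17} Y.~Baraud, L.~Birg\'e, and M.~Sart. A new method for estimation and model selection: $\rho$-estimation. \emph{Inventiones Mathematicae}, 207:425--517, 2017.

\bibitem[BNSV15]{BNSV15} M.~Bun, K.~Nissim, U.~Stemmer, and S.~Vadhan. Differentially private release and learning of threshold functions. In \emph{FOCS}, 2015.

\bibitem[BY21]{BY21} T.~Berrett and Y.~Yu. Locally private online change point detection. In \emph{NeurIPS}, 2021.

\bibitem[CKLZ20]{CKLZ20} R.~Cummings, S.~Krehbiel, Y.~Lut, and W.~Zhang. Privately detecting changes in unknown distributions. In \emph{ICML}, 2020.

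\bibitem[CKM+18]{CKM18} R.~Cummings, S.~Krehbiel, Y.~Mei, R.~Tuo, and W.~Zhang. Differentially private change-point detection. In \emph{NeurIPS}, 2018.

\bibitem[CKMSU19]{CKMSU19} C.~L. Canonne, G.~Kamath, A.~McMillan, A.~Smith, and J.~Ullman. The structure of optimal private tests for simple hypotheses. In \emph{STOC}, 2019.

\bibitem[DMNS06]{DMNS06} C.~Dwork, F.~McSherry, K.~Nissim, and A.~Smith. Calibrating noise to sensitivity in private data analysis. In \emph{TCC}, 2006.

\bibitem[DNR+09]{DNR09} C.~Dwork, M.~Naor, O.~Reingold, G.~N. Rothblum, and S.~Vadhan. On the complexity of differentially private data release: efficient algorithms and hardness results. In \emph{STOC}, 2009.

\bibitem[DR14]{DR14} C.~Dwork and A.~Roth. The algorithmic foundations of differential privacy. \emph{Foundations and Trends in Theoretical Computer Science}, 9(3--4):211--407, 2014.

\bibitem[Hoe63]{Hoe63} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{Journal of the American Statistical Association}, 58:13--30, 1963.

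\bibitem[HR26]{HR26} R.~Hore and A.~Ramdas. Conformal changepoint localization. arXiv:2602.06267, 2026.

\bibitem[Hub65]{Hub65} P.~J. Huber. A robust version of the probability ratio test. \emph{Annals of Mathematical Statistics}, 36:1753--1758, 1965.

\bibitem[JGB+26]{JGB26} B.~Jacobsen, T.~Gonzalez, G.~Brown, K.~Fawaz, and A.~Ramdas. Optimal rates for differentially private hypothesis testing with e-values. arXiv:2605.28952, 2026.

\bibitem[LBK23]{LBK23} M.~Londschien, P.~B\"uhlmann, and S.~Kov\'acs. Random forests for change point detection. \emph{Journal of Machine Learning Research}, 24, 2023.

\bibitem[LRS15]{LRS15} T.~Liang, A.~Rakhlin, and K.~Sridharan. Learning with square loss: localization through offset Rademacher complexity. In \emph{COLT}, 2015.

\bibitem[MT07]{MT07} F.~McSherry and K.~Talwar. Mechanism design via differential privacy. In \emph{FOCS}, 2007.

\bibitem[Pag54]{Pag54} E.~S. Page. Continuous inspection schemes. \emph{Biometrika}, 41:100--115, 1954.

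\bibitem[Pan08]{Pan08} L.~Paninski. A coincidence-based test for uniformity given very sparsely sampled discrete data. \emph{IEEE Transactions on Information Theory}, 54:4750--4755, 2008.

\bibitem[PYWR19]{PYWR21} O.~H. Madrid Padilla, Y.~Yu, D.~Wang, and A.~Rinaldo. Optimal nonparametric change point detection and localization. arXiv:1905.10019, 2019.

\bibitem[RS16]{RS16} S.~Raskhodnikova and A.~Smith. Lipschitz extensions for node-private graph statistics and the generalized exponential mechanism. In \emph{FOCS}, 2016.

\bibitem[VFLR23]{VFLR23} N.~Verzelen, M.~Fromont, M.~Lerasle, and P.~Reynaud-Bouret. Optimal change-point detection and localization. \emph{Annals of Statistics}, 51:1586--1610, 2023.

\bibitem[XZ25]{XZ25} L.~Xie and R.~Zhang. Sequential change detection with differential privacy. arXiv:2509.02768, 2025.

\bibitem[YCSG26]{YCSG26} A.~K. Yadav, C.~Cadir, Y.~Y. Shkel, and M.~Gastpar. Locally private parametric methods for change-point detection. arXiv:2602.13619, 2026.

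\bibitem[ZKT+21]{ZKT21} W.~Zhang, S.~Krehbiel, R.~Tuo, Y.~Mei, and R.~Cummings. Single and multiple change-point detection with differential privacy. \emph{Journal of Machine Learning Research}, 22(29):1--36, 2021.

\end{thebibliography}

\end{document}
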